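\documentclass[aps,pra,onecolumn,nopacs,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The cost of detector tomography with coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laser pulses are tomographically complete probes for an optical detector, but
completeness does not say how much data a calibration needs. We find the
number $N$ of pulses required to predict, to accuracy $\eps$, the response of
an unknown single-mode detector to every state of at most $d$ photons. The
Fock space of the detector is not truncated. For an arbitrary detector and
fixed small $\eps$, $\ln N=4d+d^{1/3+o(1)}$. If the detector sits behind a loss
with transmission at most $\eta<1$, the cost at large $d$ falls to
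$d\ln d\;\eps^{-2/(1-\eta)}$, and to $\sqrt d\,\ln d\;\eps^{-2/(1-\eta)}$ if it is
also phase insensitive, both up to powers of $\ln(1/\eps)$. One formula gives
the leading exponent for all $d$, $\eps$ and $\eta$. The lower bounds cover
adaptive probes of any brightness. They are met by a fixed grid of probes and
a fit that uses no smoothing penalty.
\end{abstract}

\maketitle

\section{Introduction}

A photon counter is usually calibrated with classical light and then used on
non-classical light. The calibration, known as detector tomography, returns
the POVM (positive operator-valued measure) of the device. Heralded sources,
state reconstruction and measurement-based logic all rely on this POVM being
correct for inputs that were never sent during the calibration.
Coldenstrodt-Ronge \emph{et al.}\ \cite{Source} proposed the testbed that has
become standard, in which the probes are attenuated laser pulses. They took
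the POVM to be diagonal, truncated the Fock space, and showed by evaluating a
determinant that ten coherent states are tomographically complete for ten
levels. They also noted that the inversion is ill conditioned, and expected
fast lasers and regularization to overcome this. Here, we replace
completeness by a quantitative statement. For general POVMs on the whole Fock
space, we bound the error of the reconstruction, and we find nearly matching
upper and lower bounds on the number of pulses that it requires.

We first review earlier work and define the cost of a calibration. Next we
specify the detectors and state our three results. We then describe a testbed
that attains the stated cost, and derive the phase-space inequality on which it
rests. Last, we construct detectors on which no testbed with coherent probes
can do substantially better.

\section{Detector tomography}

The problem was formulated by Luis and S\'anchez-Soto in 1999 \cite{Luis}, and
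given a maximum-likelihood treatment in 2001 \cite{Fiurasek}. The
coherent-state scheme was demonstrated in 2009 \cite{Lundeen}, extended to
phase-sensitive detectors in 2012 \cite{Zhang}, and carried to very large
photon numbers in 2024 \cite{Schapeler}. These reconstructions use a cutoff
and a smoothing penalty, the latter motivated by the observation that loss
smooths a POVM \cite{Lundeen,Zhang}. Regularized estimators in a fixed finite
dimension were analyzed in Ref.~\cite{Xiao}. Sample-complexity bounds that are
polynomial in the dimension were proved in Ref.~\cite{Zambrano}, with probe
ensembles that a laser cannot supply.

Less is known about the passage from coherent to non-classical inputs. Decoy
state analysis bounds the response to a given photon number from exact data at
a few intensities \cite{Tsurumaru}. Signed mixtures of coherent states that
imitate few-photon states were found numerically in Ref.~\cite{Mikhalychev}.
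The closest result to ours is that of Pereira, Zhuang and Banchi
\cite{Pereira}. They showed that channels which nearly agree on coherent
states nearly agree on other inputs, with a general bound that amplifies the
error by $e^{O(d\ln d)}$ at photon number $d$. Exponential lower bounds for
restricted probes are known for a different task, the learning of random
displacement channels \cite{Oh,Baiju}. They exploit the Gaussian suppression of
fine phase-space fringes, as we shall. We know of no earlier matching bounds
for coherent-state detector tomography, with or without loss.

Consider a detector $O=(O_1,\dots,O_\Gamma)$ with $\Gamma\ge2$ outcomes on the
Fock space of one mode. Let $P_d$ project onto $\ket0,\dots,\ket d$, with
$d\ge1$. We compare two detectors by the largest total variation distance
between their statistics on states of at most $d$ photons,
\begin{equation}
\Delta_d(O,O')=\max_{\rho=P_d\rho P_d}\frac12\sum_\gamma
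\big|\Tr\rho(O_\gamma-O'_\gamma)\big|
=\max_{S}\Big\|P_d\sum_{\gamma\in S}(O_\gamma-O'_\gamma)P_d\Big\| .
\label{dist}
\end{equation}
Here $S$ runs over sets of outcomes and $\|\cdot\|$ is the operator norm. The
number $d$ describes the inputs on which the calibration will be used. It
places no restriction on the detector or on the probes.

A protocol sends coherent states $\ket\alpha$ one at a time and finally reports
a POVM. Each amplitude may be random and may depend on all earlier outcomes,
so mixtures of coherent states are included. The \emph{cost} $N$ for a class
of detectors is the least number of pulses with which some protocol achieves
$\Delta_d\le\eps$ with probability at least $2/3$, for every detector in the
class.

\section{The detectors}

Placing a beamsplitter of transmission $\eta\in(0,1]$ before a detector
replaces each POVM element $X$ by $\Lambda_\eta(X)$, where
\begin{equation}
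\bra\beta\Lambda_\eta(X)\ket\alpha=
\big\langle\sqrt{1-\eta}\,\beta\big|\sqrt{1-\eta}\,\alpha\big\rangle\,
\bra{\sqrt\eta\,\beta}X\ket{\sqrt\eta\,\alpha}.
\label{loss}
\end{equation}
The \emph{general class} consists of all POVMs $O_\gamma=\Lambda_\eta(X_\gamma)$,
where $\{X_\gamma\}$ is an arbitrary POVM. In the \emph{phase-insensitive
class} the $X_\gamma$ are diagonal in photon number. Since losses compose, only
an upper bound $\eta$ on the transmission has to be known, and $\eta=1$ imposes
no condition. The avalanche photodiode and the time-multiplexed detector
modeled in Ref.~\cite{Source} are phase insensitive with $\eta<1$.

Our results are expressed through the functions
\begin{equation}
\theta(t)=1-\eta+\eta\tanh t,\qquad
h(x)=\sup_{t>0}\Big[\frac{x\,\theta(t)}2-2td\Big],\qquad
E(\ell)=\inf_{t>0}\frac{2\ell+4td}{\theta(t)},
\label{defs}
\end{equation}
which satisfy $h(E(\ell))=\ell$. We write $\ell=\ln(1/\eps)$ and $b=\ln(d+\ell)$.
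Positive constants $c,C$ depend only on $\eta$ and $\Gamma$, and may change
from line to line. Throughout, $\eps\le\eps_0$ for a sufficiently small
$\eps_0>0$ that depends only on $\eta$.

The first result is an error bound. \emph{Let $R\ge1$ and $\delta=e^{-R^2/2}$.
Suppose that the statistics of two detectors in the general class are within
total variation distance $\delta$ for every coherent state with
$|\alpha|^2\le R^2(d+R^2)$. Then}
\begin{equation}
\Delta_d(O,O')\le44R^2e^{-h(R^2)}=44R^2\inf_{t>0}e^{2td}\,\delta^{\theta(t)} .
\label{stability}
\end{equation}
\emph{For every $d$, $R$ and $\eta$, a pair of phase-insensitive detectors
attains this bound up to a factor $O(R^4)$.}

The second result gives the cost. \emph{For both classes and all $d\ge1$,}
\begin{equation}
|\ln N-E(\ell)|\le
\begin{cases}
Cb, & \eta<1,\\
C\,(b+d^{1/3}b^{2/3}), & \eta=1 .
\end{cases}
\label{cost}
\end{equation}
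\emph{Moreover, for $\eta=1$, fixed $\eps$ and large $d$,}
\begin{equation}
4d+2d^{1/3}\le\ln N\le4d+O\big(d^{1/3}\ln^{2/3}d\big).
\label{lossless}
\end{equation}
Without a known loss, then, each further photon multiplies the cost by about
$e^4\approx55$. In the opposite limit of fixed $d$ and $\eps\to0$, one has
$E=2\ell+2d\ln\ell+O_d(1)$, so that $N=\eps^{-2}\ell^{\,2d+O(1)}$.

The third result resolves the polynomial factors when there is loss.
\emph{Let $\eta<1$ and $d\ge\max\{2,\eta\ell/[2(1-\eta)]\}$. Put $a=1$ for the
general class and $a=1/2$ for the phase-insensitive class. Then}
\begin{equation}
\ell^{-C}\;\frac{d^{\,a}\ln d}{\eps^{2/(1-\eta)}}\le N\le
\ell^{\,C}\;\frac{d^{\,a}\ln d}{\eps^{2/(1-\eta)}} .
\label{lossy}
\end{equation}
Thus any fixed loss removes the exponential growth with photon number. For
the 48\% loss assumed in Ref.~\cite{Source}, the power of $1/\eps$ is about
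$4.2$.

The derivations use a few properties of $E$. Taking $t=1$ gives
$2\ell\le E(\ell)\le3\ell+6d$. For $\eta<1$ and $d\ge\eta\ell/[2(1-\eta)]$, the
inequality $\tanh t\le t$ shows that the infimum is approached as $t\to0$, so
$E(\ell)=2\ell/(1-\eta)$. For all $\ell,y\ge0$,
\begin{equation}
E(\ell+y)-E(\ell)\le
\begin{cases}
2y/(1-\eta), & \eta<1,\\
9y+4d^{1/3}y^{2/3}, & \eta=1 .
\end{cases}
\label{cont}
\end{equation}
The first line follows from $\theta\ge1-\eta$. For the second, $E$ is concave
with $E(0)=4d$, so it is enough to bound $E(y)-4d$. If $y>d$, use
$E(y)\le3y+6d$. If $0<y\le d$, take $t=(y/d)^{1/3}$ and use $\coth t\le1/t+t/3$.

We also need one property of the detectors. Let
$Z=\sum_{\gamma\in S}(O_\gamma-O'_\gamma)$. Then $Z=\Lambda_\eta(X)$ with $X$
Hermitian and $\|X\|\le1$, and Eq.~(\ref{loss}) gives
\begin{equation}
|\bra\beta Z\ket\alpha|\le e^{-(1-\eta)|\alpha-\beta|^2/2}.
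\label{kernel}
\end{equation}
The experiment sees $Q_Z(\alpha)=\bra\alpha Z\ket\alpha$. This is the
restriction to $w=z$ of
\begin{equation}
G(\bar w,z)=\frac{\bra wZ\ket z}{\langle w|z\rangle}
=e^{-\bar wz}\sum_{m,n}Z_{mn}\frac{\bar w^mz^n}{\sqrt{m!\,n!}},
\qquad |G(\bar w,z)|\le e^{\eta|z-w|^2/2},
\label{entire}
\end{equation}
which is an entire function of $\bar w$ and $z$.

\section{The testbed}

We now deduce the upper bounds on $N$ from Eq.~(\ref{stability}), which is
proved in the next section. Fix $R\ge1$, and set $\delta=e^{-R^2/2}$ and
$B^2=R^2(d+R^2)$. Cover the disc $|\alpha|\le B$ by $O(B^2)$ squares of side
two. In each square, place probes on the product grid with $k+1$ Chebyshev
points along each side, where $k=\lceil CR^2\rceil$. For the phase-insensitive
class it suffices to cover the real segment $[0,B]$ by intervals in the same
way. The number of distinct probes is $J=O[R^6(d+R^2)^a]$.

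These probes control $Q_Z$ on the whole disc. We use two standard facts about
interpolation in $k+1$ Chebyshev points on $[-1,1]$ (Theorems 8.2 and 15.2 of
Ref.~\cite{Trefethen}). First, if a function is analytic and bounded by $M$
inside the ellipse with foci $\pm1$ and semiaxes $5/4$ and $3/4$, the
interpolation error is at most $4M2^{-k}$. Second, the interpolant is bounded
by $L=1+(2/\pi)\ln(k+1)$ times its largest value at the nodes. By
Eq.~(\ref{entire}), $Q_Z(x+iy)$ extends to an entire function of $x$ bounded by
$e^{2(\operatorname{Im}x)^2}$, and likewise for $y$. We may therefore take
$M=e^{9/8}$. Interpolating in one variable and then in the other gives
\begin{equation}
\max_{|\alpha|\le B}|Q_Z(\alpha)|\le
L^2\max_{\text{probes}}|Q_Z|+13(1+L)2^{-k},
\label{interp}
\end{equation}
and our choice of $k$ makes the last term at most $\delta/2$.

Send each probe $CL^4\delta^{-2}\ln(2J)$ times. Apply Hoeffding's inequality
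with a union bound over the probes and the $2^\Gamma$ sets of outcomes. With
probability at least $2/3$, the observed frequencies at every probe are within
total variation distance $\delta/(4L^2)$ of the true probabilities. Now report
\emph{any} POVM in the class that fits the frequencies to this tolerance. On
the event just described there is one, namely the true POVM. The difference
between the two has $|Q_Z|\le\delta/(2L^2)$ at the probes, and hence
$|Q_Z|\le\delta$ on the disc. Since $L^4=O(R)$, the error
(\ref{stability}) is achieved with at most
\begin{equation}
CR^7(d+R^2)^a\ln(d+R^2)\,e^{R^2}
\label{shots}
\end{equation}
pulses. No smoothing penalty enters the fit.

It remains to choose $R$. Take $R^2=E(\ell+b+8)$. Then $R^2\le33(d+\ell)$, so
the error is at most $44R^2e^{-\ell-b-8}\le\eps$. Equations (\ref{shots}) and
(\ref{cont}) give the upper bounds in Eqs.~(\ref{cost}) and (\ref{lossless}).
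For $\eta<1$ we may instead use $h(x)\ge(1-\eta)x/2$ and take
$R^2=2(\ell+\ln\ell+C)/(1-\eta)$. This gives the upper bound in
Eq.~(\ref{lossy}).

With the second choice, $R$ does not depend on $d$. At fixed accuracy a lossy
phase-insensitive detector therefore needs only $O(\sqrt d)$ distinct
intensities, whereas a tomographically complete set for the same subspace has
at least $d+1$ members.

\section{A phase-space bound on the POVM}

We prove Eq.~(\ref{stability}) by passing from the diagonal elements $Q_Z$ to
the off-diagonal elements $\bra\beta Z\ket\alpha$, and from these to the norm.
The use of an a priori bound to stabilize analytic continuation is classical
\cite{John}. Hadamard's three-lines theorem was used to obtain sharp sampling
exponents for the related problem of population recovery \cite{PSW}.
Estimates of operator norms through coherent-state kernels are standard in the
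theory of Toeplitz operators \cite{Bauer}.

Let $Z$ be any bounded Hermitian operator obeying Eq.~(\ref{kernel}), and
suppose at first that $|Q_Z|\le\delta$ on the whole plane. Given
$\alpha\ne\beta$, write $s=|\alpha-\beta|$, $u=(\alpha+\beta)/2$ and
$v=(\alpha-\beta)/s$. Consider the entire function
\begin{equation}
g(\zeta)=G\big(\bar u-\zeta\bar v/2,\;u+\zeta v/2\big).
\end{equation}
Here $z-w=v\operatorname{Re}\zeta$, so by Eq.~(\ref{entire}) $g$ is bounded on
every vertical strip. On the line $\operatorname{Re}\zeta=0$ we have $w=z$, and
$|g|\le e^{-R^2/2}$. On the line $\operatorname{Re}\zeta=R/\sqrt\eta$ we have
$|g|\le e^{R^2/2}$. The three-lines theorem gives
$|g(s)|\le\exp(-R^2/2+\sqrt\eta\,Rs)$ for $s\le R/\sqrt\eta$. But
$g(s)=G(\bar\beta,\alpha)$ and $|\langle\beta|\alpha\rangle|=e^{-s^2/2}$. Using
Eq.~(\ref{kernel}) for larger $s$, we obtain
\begin{equation}
|\bra\beta Z\ket\alpha|\le
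\exp\Big[-\tfrac12(R-\sqrt\eta\,s)_+^2-\tfrac12(1-\eta)s^2\Big],
\label{three}
\end{equation}
where $y_+=\max(y,0)$.

Next fix $t>0$, put $\lambda=e^{-t}$, and let $Y=\lambda^{\hat n}Z\lambda^{\hat n}$,
with $\hat n$ the number operator. We have
$\lambda^{\hat n}\ket\alpha=e^{-(1-\lambda^2)|\alpha|^2/2}\ket{\lambda\alpha}$ and
$|\alpha|^2+|\beta|^2\ge s^2/2$. Hence
\begin{equation}
|\bra\beta Y\ket\alpha|\le F(s)=e^{-[As^2+(R-rs)_+^2]/2},\qquad
r=\sqrt\eta\,\lambda,\quad A=\tfrac12(1-\lambda^2)+(1-\eta)\lambda^2 .
\end{equation}
The sum $V=A+r^2=(1+\lambda^2)/2$ lies in $[1/2,1]$, and $A/V=\theta(t)$, which
we abbreviate to $\theta$. Completing the square,
\begin{equation}
As^2+(R-rs)^2=\theta R^2+V(s-s_0)^2,\qquad s_0=rR/V\le R/\sqrt V .
\end{equation}
Since $\int\ket\alpha\bra\alpha\,d^2\alpha/\pi$ is the identity, Schur's test
gives $\|Y\|\le\int_0^\infty2sF(s)\,ds$. The range $s\le R/r$ contributes at
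most $\delta^\theta(2s_0\sqrt{2\pi/V}+2/V)\le(11R+4)\delta^\theta$. The range
$s>R/r$ contributes $(2/A)e^{-AR^2/(2r^2)}\le(4/\theta)\delta^\theta$.
Therefore
\begin{equation}
\big\|e^{-t\hat n}Ze^{-t\hat n}\big\|\le(11R+8/\theta)\,\delta^{\theta}.
\label{global}
\end{equation}
For $\eta<1$ we may let $t\to0$. This bounds $\|Z\|$ by $\delta^{1-\eta}$, up to
a logarithmic factor, for all photon numbers at once.

Finally, suppose only that $|Q_Z|\le\delta$ for $|\alpha|\le B$. Put
$\kappa=1/[4(d+R^2)]$, $\nu=e^{-2\kappa}$ and
$Z'=e^{-\kappa\hat n}Ze^{-\kappa\hat n}$. Then
\begin{equation}
Q_{Z'}(\alpha)=e^{-(1-\nu)|\alpha|^2}Q_Z(\sqrt\nu\,\alpha).
\end{equation}
If $\sqrt\nu|\alpha|\le B$, this is at most $\delta$ in modulus by assumption.
Otherwise it is at most $e^{-(1/\nu-1)B^2}\le e^{-2\kappa B^2}=\delta$. Also,
$Z'$ obeys Eq.~(\ref{kernel}) with $1-\eta$ replaced by $\nu(1-\eta)$. Thus
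Eq.~(\ref{global}) applies to $Z'$ with an exponent
$\theta'\ge\nu\theta\ge\theta-2\kappa$, and
\begin{equation}
\|P_dZP_d\|\le e^{2(t+\kappa)d}\big\|e^{-t\hat n}Z'e^{-t\hat n}\big\|
\le e^{\kappa(2d+R^2)}\Big(11R+\frac8{\nu\theta}\Big)e^{2td}\delta^\theta
\le22\Big(R+\frac1\theta\Big)e^{2td}\delta^\theta .
\end{equation}
If $\theta R^2\ge1$, this is at most $44R^2e^{2td}\delta^\theta$. If
$\theta R^2<1$, that quantity exceeds one and bounds $\|P_dZP_d\|$ trivially.
Optimizing over $t$ and using Eq.~(\ref{dist}) proves Eq.~(\ref{stability}).

The argument also applies to two channels $\Phi$ and $\Psi$, on taking $\eta=1$
and $Z=\Phi^\dagger(X)-\Psi^\dagger(X)$ with $0\le X\le1$. Agreement of their
outputs on the disc to trace distance $e^{-2d-o(d)}$ then suffices for agreement
to a fixed accuracy on all single-mode inputs of at most $d$ photons. When the
whole disc can be probed, this improves the factor $e^{O(d\ln d)}$ of
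Ref.~\cite{Pereira} to one with the optimal exponent. That work also treats
probes of fixed low energy, which we do not.

\section{The hardest detectors}

All our lower bounds follow from one test. Let $X_1,\dots,X_M$ be Hermitian,
let $Z_j=\Lambda_\eta(X_j)$, and suppose that
\begin{equation}
\Big\|\sum_jc_jX_j\Big\|\le1,\qquad
\sup_\alpha\sum_jQ_{Z_j}(\alpha)^2\le q^2,\qquad
\Big\|P_d\sum_jc_jZ_jP_d\Big\|>4\eps
\label{conditions}
\end{equation}
for every nonzero $(c_j)\in\{0,\pm1\}^M$. We claim that
\begin{equation}
N\ge0.02\,M\ln(3M)/q^2 .
\label{test}
\end{equation}
If the $X_j$ are diagonal, this holds for the phase-insensitive class too.
Since $Q_{Z_j}(\alpha)=Q_{X_j}(\sqrt\eta\,\alpha)$, the second condition may be
checked on the $X_j$.

The proof is a change-of-measure argument of the kind used for adaptive
sampling in Ref.~\cite{Kaufmann}. For $\sigma\in\{\pm1\}^M$, take the detector
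with two nonzero elements $\frac12\pm\frac14\sum_j\sigma_jZ_j$, and let
$\mathsf P_\sigma$ be the law of the experimental record. These detectors are
more than $2\eps$ apart, so a successful protocol yields a guess $\hat\sigma$
with $\mathsf P_\sigma(\hat\sigma=\sigma)\ge2/3$. Let $\sigma^j$ be $\sigma$ with
its $j$th sign reversed. Both outcome probabilities lie in $[1/4,3/4]$, so one
pulse contributes at most $\frac43Q_{Z_j}(\alpha)^2$ to the relative entropy
$H_{\sigma j}$ of $\mathsf P_\sigma$ with respect to $\mathsf P_{\sigma^j}$. The
chain rule gives $\sum_jH_{\sigma j}\le\frac43Nq^2$, however the probes are
chosen. Data processing gives
\begin{equation}
H_{\sigma j}\ge-\tfrac23\ln\mathsf P_{\sigma^j}(\hat\sigma=\sigma)-\ln2 .
\end{equation}
The average of $\mathsf P_{\sigma^j}(\hat\sigma=\sigma)$ over $\sigma$ and $j$ is
at most $1/(3M)$, because wrong guesses have total probability at most $1/3$.
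By convexity, $4Nq^2/(3M)\ge\frac23\ln(3M)-\ln2\ge0.03\ln(3M)$, which proves
Eq.~(\ref{test}).

\subsection{A single fringe}

Let $X$ be the phase average of the displacement operator $D(\xi)$, with
$|\xi|^2=x$. It is diagonal, with entries $f_n(x)=e^{-x/2}L_n(x)$, where $L_n$
is the Laguerre polynomial. From $D(\xi)$ it inherits $\|X\|\le1$ and
$|Q_X|\le e^{-x/2}$. Equation (\ref{loss}) gives
$\Lambda_\eta(D(\xi))=e^{-(1-\eta)x/2}D(\sqrt\eta\,\xi)$, so $Z=\Lambda_\eta(X)$
has entries $e^{-(1-\eta)x/2}f_n(\eta x)$. We shall show that
\begin{equation}
\|P_dZP_d\|\ge\frac{e^{-h(x)}}{e(1+x)} .
\label{fringe}
\end{equation}
If $h_1$ denotes $h$ at $\eta=1$, then $h(x)=(1-\eta)x/2+h_1(\eta x)$. It is
therefore enough to treat $\eta=1$.

Define a nonincreasing function $u(y)\ge0$ by $x=2y[1+\cosh u(y)]$ for
$0<y\le x/4$, and $u(y)=0$ for larger $y$. The numbers $a_k=(-1)^kL_k(x)$
satisfy $a_0=1$ and
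\begin{equation}
ka_k=(x-2k+1)a_{k-1}-(k-1)a_{k-2}.
\end{equation}
By induction, $a_k\ge e^{u(k)}a_{k-1}>0$ for $1\le k\le x/4$. Indeed, with
$u=u(k)$ we have $x-2k=k(e^u+e^{-u})$, while the induction hypothesis gives
$(k-1)a_{k-2}\le(k-1)e^{-u}a_{k-1}$. For $n=\min(d,\lfloor x/4\rfloor)$ it
follows that
\begin{equation}
\ln a_n\ge\sum_{k=1}^du(k)\ge\int_0^du(y)\,dy-\int_0^1u(y)\,dy .
\end{equation}
The last integral is at most $1+\ln(1+x)$, since $u(y)\le\ln[(1+x)/y]$ on
$(0,1]$. To evaluate the first, regard $h_1(x)$ as a function of real $d$. Its
optimal $t$ is $u(d)/2$, so its derivative is $-u(d)$, and it tends to $x/2$ as
$d\to0$. Hence $\int_0^du=x/2-h_1(x)$, and Eq.~(\ref{fringe}) follows. With
$x=R^2$, the detectors $\big(\frac{1+Z}2,\frac{1-Z}2\big)$ and
$\big(\frac{1-Z}2,\frac{1+Z}2\big)$ show that Eq.~(\ref{stability}) is sharp as
claimed.

Suppose that $\ell>b+5$, and take $x=E(\ell-b-5)$. Then $1+x\le7(d+\ell)$, so
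the right side of Eq.~(\ref{fringe}) is at least $e^4\eps/7>4\eps$. Equation
(\ref{test}) with $M=1$ gives $N\ge0.02\,e^x$. Together with Eq.~(\ref{cont}),
this is the lower bound in Eq.~(\ref{cost}). If $\ell\le b+5$ and $\eta<1$, that
bound is trivial, because $E(\ell)\le Cb$.

For $\eta=1$ and moderate accuracy we rescale $X$, using two classical facts.
The first is $\sup_n|f_n(x)|\le Cx^{-1/3}$ for $x\ge1$, which follows from the
Askey--Wainger estimates \cite{Askey}. The second is
\begin{equation}
|f_d(x_d)|=(2d)^{-1/3}\,[\operatorname{Ai}(1)+o(1)],\qquad
x_d=4d+2+2^{4/3}d^{1/3},
\end{equation}
where $\operatorname{Ai}(1)>0$ is a value of the Airy function (Theorem 8.22.8
of Ref.~\cite{Szego}). Take $x=x_d$ with $d$ large. The operator $X/\|X\|$ then
has $d$th entry at least $c$ in modulus, and its $Q$ function is bounded by
$Cd^{1/3}e^{-x_d/2}$. For all $\eps\le\eps_0<c/4$ we obtain
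$N\ge c\,d^{-2/3}e^{x_d}$, which gives the lower bound in Eq.~(\ref{lossless}).
In particular $\ln N\ge4d-C$ for all $d$. When $\ell\le b+5$,
Eq.~(\ref{cont}) gives $E(\ell)\le4d+C(b+d^{1/3}b^{2/3})$, so the proof of
Eq.~(\ref{cost}) is complete.

The obstruction appears at small photon numbers. For $\eta=1$ and $d=10$, take
$x=40$, where $h(x)=0$. Equations (\ref{test}) and (\ref{fringe}) show that an
accuracy of $0.2\%$ requires more than $5\times10^{15}$ pulses. This is about
two years of data at the 80~MHz repetition rate mentioned in
Ref.~\cite{Source}.

\subsection{Many fringes}

It remains to prove the lower bound in Eq.~(\ref{lossy}). For $d\le\ell^5$ it
follows from Eq.~(\ref{cost}), since $E=2\ell/(1-\eta)$ and $b=O(\ln\ell)$. For
$d>\ell^5$, define $R$ by
\begin{equation}
e^{-(1-\eta)R^2/2}=C_1\eps ,
\end{equation}
and put $p=1/R^2$. The constant $C_1$ is fixed after those of the
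constructions below, and $\eps_0$ is fixed last. Thus $R$ is large and
$R^2=\Theta(\ell)$. We shall satisfy Eq.~(\ref{conditions}) with
$q\le Ce^{-R^2/2}$ and $M\ge c\,d^a/R^3$. Then $\ln(3M)\ge c\ln d$, and
Eq.~(\ref{test}) gives the result.

For the general class, let $z_j$ be the points of the lattice
$2R(\mathbb Z+i\mathbb Z)$ with $|z_j|\le\sqrt{\eta d}/4$. There are
$M\ge cd/R^2$ of them. The windows $T_j=D(z_j)(1-p)^{\hat n}D(z_j)^\dagger$
satisfy
\begin{equation}
|\bra\beta T_j\ket\alpha|=\exp\Big[-\Big(\frac12-\frac p4\Big)|\alpha-\beta|^2
-p\Big|\frac{\alpha+\beta}2-z_j\Big|^2\Big].
\label{window}
\end{equation}
The sum of this over $j$ is at most $Ce^{-|\alpha-\beta|^2/4}$, so Schur's test
gives $\|\sum_jc_jT_j\|\le C_0$ for a constant $C_0$. Set
\begin{equation}
X_j=\frac{T_jD(R)+D(-R)T_j}{2C_0}.
\end{equation}
The first condition in Eq.~(\ref{conditions}) holds. So does the second,
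because Eq.~(\ref{window}) gives
$|Q_{X_j}(\alpha)|\le Ce^{-R^2/2}e^{-p|\alpha+R/2-z_j|^2}$.

For the third, suppose $c_i\ne0$. Choose $\alpha,\beta$ with
$\beta-\alpha=\sqrt\eta\,R$ and $\sqrt\eta\,(\alpha+\beta)+R=2z_i$. Equations
(\ref{loss}) and (\ref{window}) give
\begin{align}
|\bra\beta\Lambda_\eta(T_jD(R))\ket\alpha|
&=e^{-(1-\eta)R^2/2+(1-\eta)^2/4}\,e^{-p|z_i-z_j|^2},\\
|\bra\beta\Lambda_\eta(D(-R)T_j)\ket\alpha|
&=e^{-(1+3\eta)R^2/2+(1+\eta)^2/4}\,e^{-p|z_i-z_j|^2}.
\end{align}
Now $\sum_{j\ne i}e^{-p|z_i-z_j|^2}<0.1$, and the second line is smaller than
the first by a factor $O(e^{-2\eta R^2})$. Hence
$|\bra\beta\sum_jc_jZ_j\ket\alpha|\ge cC_1\eps$. Both coherent states have mean
photon number at most $d/4$. By the Poisson tail bound, inserting $P_d$ on both
sides changes this matrix element by at most $2e^{-d/4}\le\eps$. The third
condition therefore holds for large $C_1$.

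For the phase-insensitive class we use binomial windows in photon number.
Write $\mathsf b(k;n,p)=\binom nkp^k(1-p)^{n-k}$ and $\pi_k(y)=e^{-y}y^k/k!$. By
Stirling's formula both are at most $C/\sqrt k$, uniformly in $n$, $y$ and
$p\le1/2$. For a large constant $K\ge1$, set
\begin{equation}
k_0=\lfloor\eta pd/4\rfloor\ge R^4,\qquad m=\lceil K\sqrt{k_0}\,\rceil,\qquad
k_j=k_0+jm\quad(0\le jm\le pk_0).
\end{equation}
There are $M\ge c\sqrt d/R^3$ values of $j$. Any unimodal probability
distribution $f$ on the integers satisfies
\begin{equation}
\sum_jf(k_j)\le2\max_jf(k_j)+\frac1m,\qquad
\sum_{j\ne i}f(k_j)\le\frac1m\quad\text{if $k_i$ is a mode}.
\label{unimodal}
\end{equation}
To see this, bound each $f(k_j)$ by the mean of $f$ over the $m$ integers that
start at $k_j$ and run toward the mode. These blocks are disjoint. In the
first inequality, the nearest point on each side of the mode is kept apart.

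Define $\omega$ by $1-\cos\omega=1/(2k_0)$, and let
\begin{equation}
W_j=\sqrt{k_0}\,\sum_n\mathsf b(k_j;n,p)\,e^{i\omega n}\ket n\bra n .
\end{equation}
By Eq.~(\ref{unimodal}), $\sum_j|\bra nW_j\ket n|\le C_0$ for all $n$, with a
constant $C_0$ independent of $K$. Summing the Poisson series gives
\begin{equation}
|Q_{W_j}(\alpha)|=\sqrt{k_0}\,(p/p')^{k_j}\,\pi_{k_j}(p'|\alpha|^2),\qquad
p'=p+\frac{1-p}{2k_0}.
\end{equation}
Here $(p/p')^{k_j}\le\exp[-(1-p)R^2/2+R^4/(8k_0)]\le Ce^{-R^2/2}$. Equation
(\ref{unimodal}) then gives $\sum_j|Q_{W_j}|\le Ce^{-R^2/2}$. The first two
conditions in Eq.~(\ref{conditions}) therefore hold for the diagonal operators
$X_j=\operatorname{Re}(e^{i\phi_j}W_j)/C_0$, whatever the phases $\phi_j$.

On diagonal operators, loss is a binomial average. With
$\eta'=\eta(1-p)/(1-\eta p)$, the binomial theorem gives
\begin{equation}
|\bra n\Lambda_\eta(W_j)\ket n|=\sqrt{k_0}\;\mathsf b(k_j;n,\eta p)\,
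\Big[1-\frac{\eta'(1-\eta')}{k_0}\Big]^{(n-k_j)/2}.
\label{decode}
\end{equation}
Evaluate this at $n_i=\lceil k_i/(\eta p)\rceil\le d$. For all $i$ and $j$ we
have $n_i-k_j=k_0R^2[1+O(p)]/\eta$, so the last factor equals
$\exp[-(1-\eta)R^2/2+O(1)]$, uniformly in $K$. The distribution
$\mathsf b(\cdot\,;n_i,\eta p)$ has mode $k_i$ and variance $O(k_0)$, so its value
at $k_i$ is at least $c/\sqrt{k_0}$. The term $j=i$ in Eq.~(\ref{decode}) is
thus at least $cC_1\eps$. By Eq.~(\ref{unimodal}), the other terms total at
most $(C/K)C_1\eps$. Choose each $\phi_i$ so that
$e^{i\phi_i}\bra{n_i}\Lambda_\eta(W_i)\ket{n_i}$ is positive, then choose $K$
large, and then $C_1$ large. Whenever $c_i\ne0$, the $n_i$th entry of
$\sum_jc_jZ_j$ now exceeds $4\eps$ in modulus. This is the third condition, and
it completes the proof of Eq.~(\ref{lossy}).

\section{Conclusion}

We have determined how much laser data is needed to calibrate a detector for
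use on non-classical light. If nothing is known about the device, the cost is
$e^{4d+o(d)}$ pulses, and adaptivity, brighter probes and better estimators
cannot lower the exponent. A known loss makes the cost nearly linear in $d$, or
nearly $\sqrt d$ without phase sensitivity, and sets the power of $1/\eps$ at
$2/(1-\eta)$. This puts the use of loss as a source of smoothness on a
quantitative footing. It also shows how that benefit disappears as the
efficiency approaches one.

These are worst-case statements, and a detector that is known to follow a model
with few parameters can be much cheaper to calibrate. We have not optimized
the constants or studied the running time of the fit. The factor $\ln^{2/3}d$
in Eq.~(\ref{lossless}) and the powers of $\ln(1/\eps)$ in Eq.~(\ref{lossy})
remain to be settled, as does the corresponding cost for squeezed probes and
for many modes.

\end{document}
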